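# OPTIMAL BOUNDS ON THE GRAVITON PEAK IN STRING COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a high peak in the relic graviton spectrum follows from every deep bounce of given duration, whatever its shape. For an arbitrary stringy era of depth $z$ and conformal duration $T$, the maximum of the spectrum is at least of order $z^{8/3}/T^4$, with an explicit constant, and the exponent is optimal. A second optimal bound includes the time spent near the minimum of the scale factor. The peak found by Galluccio, Litterio and Occhionero for a parabolic bounce saturates it up to a constant. For a bounce between identical static eras we find the exact large-$z$ asymptotics of the smallest possible graviton number and energy. They grow as $z^{12/5}$ and $z^{8/3}$, whereas the previous universal bound on the number grows as $\ln^4z$.

## I. INTRODUCTION

Gravitational waves are amplified out of the vacuum whenever the scale factor changes faster than they oscillate. Their spectrum therefore records epochs whose dynamics we do not know.

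In the pre-big-bang scenario [1], seen in the Einstein frame, the unknown epoch is a bounce. It joins a dilaton-driven contraction, $a\propto(-t)^{1/3}$, to the radiation era. The contraction produces a spectrum that rises as $\omega^3$, up to logarithms [2]. Galluccio, Litterio and Occhionero (GLO) [3] noticed that the bounce itself leaves a mark. For the profile
$$a=a_b\,(1+t^2/t_0^2)\tag{1.1}$$
they found, by horizon-crossing estimates and numerical integration, a peak of height
$$\Omega_M\simeq\Omega_\gamma\,(H_r/m_P)^2\,z_{st}^{7/2}z_{infl}.\tag{1.2}$$
Here $\Omega_\gamma$ is the present radiation density and $H_r$ is the Hubble rate when radiation takes over. The factors $z_{st}$ and $z_{infl}$ measure the expansion during the stringy and the subsequent inflationary stage.

String theory does not single out (1.1), so one must ask how much of this prediction survives a change of profile. Later studies of the peak rely on parametrized backgrounds and estimates [4,5]. Zhu and Cai [6] describe oscillations common to many bounces, but keep the amplification at the bounce as a free factor.

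The closest model-independent result is due to Ageeva and Stepanov [7]. For a contraction and re-expansion by a factor $z$ between identical static eras, in conformal time $T$, they prove that the occupation numbers obey
$$\int_0^\infty k^2n_k\,dk\ \ge\int_0^\infty k^2\ln(1+n_k)\,dk\ \ge\ \frac{2\pi}{T^3}\left(12\ln^2z+\ln^4z\right).\tag{1.3}$$
They also characterize the minimum of the middle integral. That minimum grows only as a power of $\ln z$, so it cannot account for a power law such as (1.2).

We leave the stringy era $\eta_1\le\eta\le\eta_2$ arbitrary. We require only that $a>0$ be continuous and that $\mathcal H=a'/a$ be square integrable, a prime denoting the derivative in conformal time. Any inflation after the bounce is counted in this era. Let $a_i=a(\eta_i)$, and let $a_b=a(\eta_b)$ be the minimum of $a$. Let $k_d$ be $|\mathcal H|$ at the end of the dilaton era and $k_r$ its value at the start of the radiation era. Define
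$$T=\eta_2-\eta_1,\qquad z^2=\frac{a_1a_2}{a_b^2},\qquad \tau=\int_{\eta_1}^{\eta_2}\frac{a_b^2}{a^2}\,d\eta,\qquad Z=z^2(k_dT)^{1/2}(k_rT).$$
Thus $\tau$ is the time effectively spent near the minimum.

The height of the peak is proportional to $k_*^4:=\sup_kk^4n_k$. Our main result is that every stringy era satisfies
$$k_*T+\frac32\ \ge\ \max\left\{(0.46\,Z)^{1/3},\ \left(0.23\,\frac{Z\tau}{T}\right)^{1/2}\right\},\qquad k_*T+3\ \ge\ \frac3e\,z^{2/3}.\tag{1.4}$$
For deep bounces, each of the three bounds is attained up to a constant factor.

In the setting of (1.3) we obtain the sharp constants as well. Put $M_s=\int_0^\infty k^{s-1}n_k\,dk$, so that the graviton number and energy densities are $M_3/\pi^2a^3$ and $M_4/\pi^2a^4$. Taking the infimum over all histories of depth at least $z$ between identical static eras, we prove that as $z\to\infty$
$$\inf T^3M_3\sim\frac{10\pi}{3}\left(\frac{45}{4}\right)^{3/5}z^{12/5},\qquad \inf T^4M_4\sim48\,(9\pi)^{1/3}z^{8/3}.\tag{1.5}$$

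Section II contains the derivations. In Sec. II.A we recall the waves outside the stringy era. We prove (1.4) in Sec. II.B, its optimality in Sec. II.C, and (1.5) in Sec. II.D. Section III gives our conclusions.

## II. RELIC GRAVITON SPECTRA

As in [3,7], each polarization starts in the vacuum and obeys
$$h''+2\mathcal Hh'+k^2h=0.\tag{2.1}$$
For waves inside the horizon before matter domination, and neglecting changes in the number of particle species,
$$\Omega_g(k)=\frac{8}{3\pi}\,\Omega_\gamma\left(\frac{H_r}{m_P}\right)^2\frac{k^4n_k}{k_r^4}.\tag{2.2}$$
The peak $\Omega_M$ is obtained by replacing $k^4n_k$ with $k_*^4$.

We continue (2.1) to $k^2=-\zeta^2$ with $\operatorname{Re}\zeta\ge0$. Let $h_\pm$ be the solutions that behave as $e^{\mp\zeta\eta}/a$ for $\eta\to\pm\infty$, and let $P_\pm=\mp a^2h_\pm'/\zeta$ be their momenta. Then
$$h_\pm'=\mp\zeta P_\pm/a^2,\qquad P_\pm'=\mp\zeta a^2h_\pm.\tag{2.3}$$
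We also use $X_\pm=ah_\pm e^{\pm\zeta\eta}$ and $Y_\pm=P_\pm e^{\pm\zeta\eta}/a$. The Bogoliubov coefficient is the constant Wronskian
$$\alpha(\zeta)=\tfrac12(h_-P_++h_+P_-)=\tfrac12(X_-Y_++X_+Y_-),\qquad|\alpha(ik)|^2=1+n_k.\tag{2.4}$$

By (2.3), the derivative of $\operatorname{Re}(h_-\bar P_-)$ is $\operatorname{Re}\zeta\,(a^2|h_-|^2+|P_-|^2/a^2)$. The time-reversed statement holds for $h_+$. Hence
$$\operatorname{Re}\frac{X_\pm}{Y_\pm}>0\quad(\operatorname{Re}\zeta>0),\qquad\operatorname{Re}\frac{X_\pm}{Y_\pm}=\frac1{|Y_\pm|^2}\quad(\zeta=ik).\tag{2.5}$$

### A. Waves in the dilaton and radiation eras

In the dilaton era $a\propto(\eta_0-\eta)^{1/2}$ and $h_-\propto K_0(\zeta(\eta_0-\eta))$ [2]. In the radiation era $h_+=e^{-\zeta\eta}/a$. With $y=\zeta/2k_d$,
$$Y_d:=Y_-(\eta_1)=\sqrt{2y/\pi}\;e^yK_1(y),\qquad Y_r:=Y_+(\eta_2)=1+k_r/\zeta .$$
For $y>0$ one has $K_1\ge K_{1/2}$ and $ye^yK_1(y)\ge1$. So for real $\zeta=\kappa>0$,
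$$Y_dY_r\ge\max\left\{1,\ \frac{2}{\sqrt\pi}\,\frac{k_d^{1/2}k_r}{\kappa^{3/2}}\right\}.\tag{2.6}$$
If the two eras are static instead, $Y_d=Y_r=1$.

Propagation over a finite time is entire in $\zeta$. Therefore $X_\pm$, $Y_\pm$ and $\alpha$ are analytic on $\operatorname{Re}\zeta\ge0$ away from the origin, where $\alpha=O(|\zeta|^{-3/2})$. They tend to $1$ as $\zeta\to\infty$, by the usual Volterra iteration and the Riemann–Lebesgue lemma.

### B. Spectrum from an arbitrary stringy era

We estimate $Y_-Y_+$ at the bounce in two ways, first from the geometry and then from the spectrum.

For $\zeta=\kappa>0$, (2.3) shows that $h_-,P_-$ are positive and increasing, while $h_+,P_+$ are positive and decreasing. In particular $P_-(\eta_b)\ge P_-(\eta_1)$ and
$$h_-(\eta_b)\ge\kappa P_-(\eta_1)\int_{\eta_1}^{\eta_b}\frac{d\eta}{a^2},$$
with the corresponding bounds on the other side. At $\eta_b$ we therefore have
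$$Y_-Y_+\ge Q,\qquad\alpha\ge\tfrac12\kappa\tau Q,\qquad Q:=z^2Y_dY_r\,e^{-\kappa T}.\tag{2.7}$$

The function $\alpha\,\zeta^2/(1+\zeta)^2$ is bounded and analytic, and $\zeta/(1+\zeta)$ is outer. The Poisson–Jensen inequality gives
$$\ln\alpha(\kappa)\le\frac1\pi\int_0^\infty\frac{\kappa\ln(1+n_k)}{k^2+\kappa^2}\,dk.\tag{2.8}$$

It remains to control the ratio
$$G:=\frac{\alpha}{Y_-Y_+}=\frac12\left(\frac{X_-}{Y_-}+\frac{X_+}{Y_+}\right).$$
Its inverse is the normalized diagonal Green function for the dual scale factor $1/a$ [8]. Representing such a function through its phase, and bounding the phase by the reflection coefficient, is the xi-function method of Gesztesy, Holden and Simon [9].

By (2.5), $\operatorname{Re}G>0$. The phase $\varphi(k)=\arg G(ik)$ satisfies
$$\cos\varphi=\frac{|Y_-|^{-2}+|Y_+|^{-2}}{2}\,\frac{|Y_-Y_+|}{|\alpha|}\ge\frac1{\sqrt{1+n_k}},$$
that is, $|\varphi|\le\arctan\sqrt{n_k}$. Since $\ln G$ has bounded imaginary part and is real on the real axis, the Schwarz formula reads
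$$\ln\frac{G(\kappa)}{G(\kappa')}=-\frac2\pi\int_0^\infty k\,\varphi(k)\left[\frac1{k^2+\kappa^2}-\frac1{k^2+\kappa'^2}\right]dk .$$
For $\kappa'>\kappa$ the bracket lies between $0$ and its first term. We insert the bound on $\varphi$ and let $\kappa'\to\infty$, where $G\to1$. Combining the result with (2.7) and (2.8), we obtain for every $\kappa>0$
$$\boxed{\ \ln\left(z^2Y_dY_r\right)-\kappa T\ \le\ \frac1\pi\int_0^\infty\frac{\kappa\ln(1+n_k)+2k\arctan\sqrt{n_k}}{k^2+\kappa^2}\,dk\ }\tag{2.9}$$
Logarithmic integrals like the first term are known to control averages of $a^2$ and $a^{-2}$ [10]. The second term lets us reach the minimum of $a$, however brief it is.

We now apply (2.9) to the peak. We use the elementary integrals
$$\frac1\pi\int_0^\infty\frac{\kappa\ln(1+L^2/k^2)}{k^2+\kappa^2}\,dk=\frac1\pi\int_0^\infty\frac{2k\arctan(L/k)}{k^2+\kappa^2}\,dk=\ln\left(1+\frac L\kappa\right).\tag{2.10}$$
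Since $n_k\le(k_*/k)^4$, we have $\ln(1+n_k)\le2\ln(1+k_*^2/k^2)$. The first term on the right of (2.9) is thus at most $2\ln(1+k_*/\kappa)$.

For the second term, consider $\arctan(k_*^2/k^2)-\arctan(k_*/k)$. This difference is odd in $\ln(k/k_*)$ and negative for $k>k_*$. Its integral in $d\ln k$ against the increasing weight $k^2/(k^2+\kappa^2)$ is therefore negative. Hence the second term is at most $\ln(1+k_*/\kappa)$.

From (2.9), and from (2.7) with (2.8), we get
$$(1+k_*/\kappa)^3\ge Q,\qquad(1+k_*/\kappa)^2\ge\tfrac12\kappa\tau Q.$$
Use the second entry of (2.6) with $\kappa T=3/2$, and note that $(2/\sqrt\pi)(3/2e)^{3/2}>0.46$. This gives the first two bounds in (1.4). The first entry of (2.6) with $\kappa T=3$ gives the third. This proves (1.4).

The bound containing $\tau$ also locates the power in frequency. Take the geometric mean of $k^4(1+n_k)$ with the weight $\pi^{-1}\operatorname{sech}[\ln(2kT/3)]\,d\ln k$. By (2.7) and (2.8), it is at least $(0.23\,Z\tau/T^3)^2$.

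The same inequality (2.9) bounds the moments $M_s$ for $s\ge2$. Set $L=M_s^{1/s}$ and use
$$\ln(1+n_k)\le\tfrac s2\ln(1+L^2/k^2)+n_k(k/L)^s,\qquad \frac{\kappa}{k^2+\kappa^2}\le\frac1{2k}.$$
The first term of (2.9) is then at most $\frac s2\ln(1+L/\kappa)+1/2\pi$. In the second term, the range $k<L$ contributes at most $\ln(1+L/\kappa)$. The range $k>L$ contributes at most $2/(\pi\sqrt s)$, by Cauchy–Schwarz. The two constants add up to less than $\ln2$, so
$$z^2Y_dY_r\,e^{-\kappa T}\le2\left(1+M_s^{1/s}/\kappa\right)^{1+s/2}.\tag{2.11}$$

### C. Spectrum from the least productive bounces

To show that (1.4) is optimal we need an upper bound on $n_k$. In what follows, $\lesssim$ and $\asymp$ hold up to constants independent of $k$ and of the parameters being varied.

Suppose that $\mathcal H$ is continuous, nonpositive before $\eta_b$ and nonnegative after it, and that it has a bounded number of monotonic pieces. Choose any $\eta_-\le\eta_b\le\eta_+$ and put $a_\pm=a(\eta_\pm)$. Let $U$ be the set of times outside $[\eta_-,\eta_+]$ at which $|\mathcal H|>k/2$. Then
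$$\sqrt{1+n_k}\lesssim\exp\left(\int_U|\mathcal H|\,d\eta\right)\left[k\,a_-a_+\int_{\eta_-}^{\eta_+}\frac{d\eta}{a^2}+\frac{a_-}{a_+}+\frac{a_+}{a_-}\right].\tag{2.12}$$

To prove this, put $x=ah$, $y=ah'/k$ and $E^2=|x|^2+|y|^2$. The wave equation becomes $x'=\mathcal Hx+ky$, $y'=-\mathcal Hy-kx$, so $|(\ln E)'|\le|\mathcal H|$. Where $|\mathcal H|\le k/2$, the form $E^2+2(\mathcal H/k)\operatorname{Re}x\bar y$ is comparable to $E^2$, and its derivative is $2(\mathcal H'/k)\operatorname{Re}x\bar y$. It therefore changes by a bounded factor on each monotonic piece. Thus, if $E_\pm$ is the norm of $h_\pm$ at $\eta_\pm$, the product $E_-E_+$ is bounded by a constant times the exponential in (2.12).

During contraction $(a^2E^2)'=4\mathcal Ha^2|x|^2\le0$. Hence $|P_-|\le a_-E_-$ on $[\eta_-,\eta_b]$, and
$$|h_-(\eta_b)|\le E_-\left(\frac1{a_-}+ka_-\int_{\eta_-}^{\eta_b}\frac{d\eta}{a^2}\right).$$
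The time-reversed bounds hold for $h_+$, and (2.4) gives (2.12).

At high frequency we use $V=a''/a$. The equation $X_-''+2ikX_-'=VX_-$ gives
$$2k\sqrt{n_k}=\left|\int VX_-e^{2ik\eta}\,d\eta\right|.$$
For $k\ge I:=\int|V|\,d\eta$, Gronwall's inequality gives $|X_-|\le e$ and $|X_-'|\le eI$. One integration by parts yields
$$k^2\sqrt{n_k}\lesssim\operatorname{Var}V+I^2,\tag{2.13}$$
where $\operatorname{Var}$ is the total variation.

Now take
$$a=\frac{(1+\eta^2/\ell^2)^{3/4}}{(1-\eta^2)^2},\qquad0<\ell\le1,\qquad\tfrac12\le-\eta_1<1,\quad\tfrac12\le\eta_2<1,\tag{2.14}$$
joined to the dilaton and radiation eras with $\mathcal H$ continuous. Here $\mathcal H$ is piecewise rational of fixed degree, so (2.12) applies. We have
$$T\asymp1,\quad\tau\asymp\ell,\quad a_1\asymp\ell^{-3/2}k_d^2,\quad a_2\asymp\ell^{-3/2}k_r^2,\quad Z\asymp S\ell^{-3},$$
where $k_d,k_r\gtrsim1$ and $S=k_d^{5/2}k_r^3$. Put $k_m=\max(\ell^{-1},k_d,k_r)$, so that $I\lesssim k_m$ and $\operatorname{Var}V\lesssim k_m^2$. There are three ranges of frequency.

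1. For $k\le100$, choose $[\eta_-,\eta_+]=[\eta_1,\eta_2]$. The exponential in (2.12) is $\lesssim k_d^{1/2}k_rk^{-3/2}$ and the bracket is $\lesssim z^2\tau$.

2. For $100\le k\le I$, choose $\eta_\pm=\pm10/k$. Within the stringy era, $U$ is confined to $1-\eta^2<12/k$. This gives
$$k^2\sqrt{n_k}\lesssim\max(k,\ell^{-1})^2\,\max(1,k_d/k)^{5/2}\,\max(1,k_r/k)^3 .$$

3. For $k\ge I$, (2.13) gives $k^2\sqrt{n_k}\lesssim k_m^2$.

In each range $k^2\sqrt{n_k}\lesssim S\ell^{-2}\asymp Z\tau$. Together with (1.4), this shows that for large $Z$
$$k_*T\asymp(Z\tau/T)^{1/2}.\tag{2.15}$$
The family (2.14) covers the whole range $Z^{-1/3}\lesssim\tau/T\lesssim1$ in which the second entry of the maximum in (1.4) dominates. For $S\asymp1$ it gives $k_*T\asymp Z^{1/3}\asymp z^{2/3}$. All three bounds are therefore optimal. At fixed $z$ and $T$, the lowest order of the peak is reached by $a\propto|\eta|^{3/2}$, which has barotropic index $1/9$, rounded off at the bounce.

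The GLO profile (1.1), in units $a_b=t_0=1$, is $a=1/\cos^2\eta$. The three estimates apply with $\ell=1$ and with $\pi/2-|\eta|$ in place of $1-\eta^2$. Take $a_1=z_{st}\gg1$ and $a_2=z_{st}z_{infl}$, so that $k_d\asymp a_1^{1/2}$ and $k_r\asymp a_2^{1/2}$. Then (2.15) becomes
$$(k_*/k_r)^4\asymp k_d^5k_r^2\asymp z_{st}^{7/2}z_{infl}.$$
This proves (1.2) as a two-sided estimate. By (1.4), no other profile with the same $Z$, $\tau$ and $T$ can lower $k_*$ by more than a constant factor.

### D. Spectrum from a bounce between static eras

Let $a$ equal $a_1=a_2$ outside the stringy era, and let $s=3$ or $4$. Now $n_0=0$, so the limit $\kappa\to0$ of (2.9) gives a bound that does not involve $T$:
$$\ln z\le\frac1\pi\int_0^\infty\arctan\sqrt{n_k}\ \frac{dk}k.\tag{2.16}$$
A deep bounce must thus excite a band of large logarithmic width. The cost of this band splits into an infrared and an ultraviolet part, which we evaluate with $T=1$.

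*The infrared cost.* The entire functions $F$ of exponential type at most $1$ with
$$\|F\|^2=\frac12\int_{\mathbb R}|F|^2|k|^{s+1}dk<\infty$$
form a reproducing kernel Hilbert space [11]. The kernel $R_k$ depends continuously on $k$, and $R_0$ is proportional to $k^{-s/2-1}J_{s/2+1}(k)$. Consequently
$$\|F\|^2\ge B_s|F(0)|^2,\qquad B_s=\|R_0\|^{-2}=2^{s+1}\,\Gamma(\tfrac s2+1)\,\Gamma(\tfrac s2+2),\tag{2.17}$$
with equality for $F_*=B_sR_0$, which has $F_*(0)=1$.

*The ultraviolet cost.* Given $k_e>0$, define $b_*(k)>0$ by $b_*(1+b_*^2)=4(k_e/k)^s$. Change the integration variable to $b_*$ and use $\int_0^\infty\ln(1+b^2)\,db/(1+b^2)=\pi\ln2$. One finds
$$\int_0^\infty k^{s-1}b_*^2\,dk=\frac{4\pi}sk_e^s,\qquad\frac2\pi\int_\Lambda^\infty\arctan b_*\,\frac{dk}k=\ln\frac{k_e}\Lambda+o(1)\tag{2.18}$$
as $\Lambda/k_e\to0$. Since $\arctan\sqrt n$ is concave in $n$,
$$\arctan\sqrt{n_k}\le\arctan b_*+(n_k-b_*^2)\,\frac{k^s}{8k_e^s}.\tag{2.19}$$

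*The balance.* Elementary minimization gives
$$\min_{Dk_e=z^2}\left(B_sD^2+\frac{4\pi}sk_e^s\right)=C_s\,z^{4s/(s+2)},\qquad C_s=\frac{2\pi(s+2)}s\left(\frac{B_s}{2\pi}\right)^{s/(s+2)}.\tag{2.20}$$
With $B_3=45\pi/2$ and $B_4=384$, these are the constants in (1.5). We show that (2.20) is asymptotically both necessary and attainable.

**Necessity.** Put $\beta=\frac12e^{\zeta}(X_--Y_-)(\eta_2)$. By (2.3) this is entire of type at most $1$. It vanishes at $\zeta=0$, and $|\beta(ik)|^2=n_k$. So $F=\beta(ik)/k$ has $\|F\|^2=M_s$.

Fix $\varepsilon>0$, and split $M_s=M_<+M_>$ at $k=\Lambda$. The reproducing formula gives
$$|F(k)|\le\sqrt{M_</B_s}+\sqrt{M_s}\left(\|R_0\mathbf 1_{|k|>\Lambda}\|+\|R_k-R_0\|\right).$$
Hence there are $\Lambda$ and $k_0<\Lambda$, depending only on $\varepsilon$, such that $\sqrt{n_k}\le Dk$ for $k\le k_0$, where $B_sD^2=M_<+\varepsilon M_s$. Define $k_e$ by $(4\pi/s)k_e^s=M_>+\varepsilon M_s$. By (2.11), $D$ and $k_e$ tend to infinity with $z$.

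In (2.16), bound the arctangent by $\arctan Dk$ below $k_0$, by $\pi/2$ between $k_0$ and $\Lambda$, and by (2.19) above $\Lambda$. With (2.18),
$$2\ln z\le\ln(Dk_0)+\ln(\Lambda/k_0)+\ln(k_e/\Lambda)+o(1)=\ln(Dk_e)+o(1).$$
Then (2.20) gives $(1+2\varepsilon)M_s\ge(1-o(1))\,C_sz^{4s/(s+2)}$, as required.

**Attainability.** We prescribe $w_\pm(k)=|Y_\pm(ik)|^2$ at $\eta=0$ and reconstruct the history. We use the inverse theorem for the half-line Dirac equation [12]. It states that every function
$$1+\int_0^tg(r)e^{-2\zeta r}dr,\qquad g\in L^2,$$
without zeros in $\operatorname{Re}\zeta\ge0$ is the Jost function of a unique $L^2$ potential supported in $[0,t]$. For real $g$ the potential is real, by uniqueness. In our variables the potential is $\mathcal H$, up to sign, and the Jost function is $Y_+(0)$, or $Y_-(0)$ after time reversal.

Let $w>0$ be even, with $w-1$ integrable and of exponential type at most $2t$. By Wiener–Hopf factorization, $w$ is the squared modulus of such a function. So $w$ is realized by a half-history of duration at most $t$. By (2.4) and (2.5), the spectrum of the full history is
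$$n_k=w_+w_-\left[(\operatorname{Im}G)^2+\tfrac14\left(w_+^{-1}-w_-^{-1}\right)^2\right].\tag{2.21}$$

Fix a small $\varepsilon>0$. Choose a smooth $b(x)\ge0$ on $x>0$ that equals $c/x$ near $0$ and vanishes for large $x$. By truncating, smoothing and rescaling $b_*$, we can arrange
$$\int_0^\infty x^{s-1}b^2dx\le\frac{4\pi}s+\varepsilon,\qquad\lim_{x_0\to0}\left[\ln x_0+\frac2\pi\int_{x_0}^\infty\arctan b\,\frac{dx}x\right]=0 .$$
Define
$$G_0(\zeta)=\exp\left(-\frac2\pi\int_0^\infty\frac{x\arctan b(x)}{x^2+\zeta^2}\,dx\right).$$
Then $G_0(ix)=(1+ib)/w_0$ with $w_0>0$. Comparison with $\zeta/(1+\zeta)$ through (2.10) shows that $G_0/\zeta$ is smooth up to the imaginary axis and equals $1$ at the origin. It follows that $w_0=1+p(x)/x^2$ with $p$ smooth and even, and $p(0)>0$. At infinity $p$ is analytic in $x^{-2}$.

Let $\chi$ be the normalized square of the Fourier transform of a narrow, even, nonnegative bump. It is a Schwartz function of type at most $\varepsilon$, with $0\le\chi\le1$ and $1-\chi\asymp k^2/(1+k^2)$. Put $F(k)=F_*((1-2\varepsilon)k)\,\chi(k)$, so that $\|F\|^2\le B_s+O(\varepsilon)$.

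Take $D$ and $k_e$ at the minimum in (2.20). Convolve $p(k/k_e)$ with a fixed even Schwartz function whose Fourier transform is supported in $[-\varepsilon,\varepsilon]$ and equals $1$ near $0$. Call the result $\tilde p(k)$. By Taylor's theorem, $\tilde p(k)-p(k/k_e)$ and its derivatives are $O((k_e+|k|)^{-N})$ for every $N$. We set
$$w_\pm=1+k_e^2\,\frac{1-\chi(k)}{k^2}\left[\tilde p(k)+\lambda\chi(k/k_e)\right]+z^2f_\pm(k),\qquad f_-=F^2,\quad f_+=\chi ,$$
with a small parameter $\lambda$ to be chosen.

For large $z$ we have $w_\pm\gtrsim1+k_e^2/(1+k^2)$. The types of $w_-$ and $w_+$ are at most $2(1-\varepsilon)$ and $2\varepsilon$, so the history fits in $T=1$. At $k=0$, the functions $Y_\pm(0)$ equal the ratios of the static scale factors to $a(0)$. Since $w_-(0)=w_+(0)\ge z^2$, the static eras are identical and the depth is at least $z$.

To estimate the spectrum, put $\Lambda=k_e^{1/100}$ and $w_\lambda=w_0+\lambda\chi/x^2$, and write
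$$\delta_\pm(k):=\frac1{w_\pm(k)}-\frac1{w_0(k/k_e)}=\left[\frac1{w_\lambda}-\frac1{w_0}\right](k/k_e)+r_\pm(k).$$
The bracket is a Schwartz function of $k/k_e$ of size $O(\lambda)$. Its integral over $k$ is $-\lambda k_e(c'+O(\lambda))$ with $c'>0$. The remainders $r_\pm$ are $O(\Lambda^2/k_e^2)$ for $|k|\le\Lambda$, with derivatives bounded by a power of $k_e$. For $|k|\ge\Lambda$ they and their derivatives are $O(|k|^{-N})$ for every $N$.

By the intermediate value theorem, some $\lambda=O(\Lambda^3/k_e^3)$ makes the even function $\delta=\delta_++\delta_-$ integrate to zero. Its Hilbert transform $\mathcal C\delta$ then obeys
$$\mathcal C\delta=O(\Lambda^2k_e^{-2}\ln k_e),\qquad k^3\,\mathcal C\delta=\mathcal C(k^3\delta)+\frac1\pi\int k^2\delta\,dk=O(\Lambda^3).$$

The function $G(\zeta)-G_0(\zeta/k_e)$ is bounded and analytic, vanishes at infinity, and has real part $\delta/2$ on the imaginary axis. Its imaginary part there is thus $\mathcal C\delta/2$, up to sign. Equation (2.21) now gives
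$$\sqrt{n_k}\le\sqrt{w_+w_-}\left[\frac b{w_0}(k/k_e)+O\!\left(\frac{\Lambda^3}{k_e^2\,(1+k/k_e)^3}\right)\right].$$

For $k\ge\Lambda$ we have $w_\pm=(1+o(1))\,w_0(k/k_e)$ uniformly. The main term contributes at most $(4\pi/s+\varepsilon+o(1))k_e^s$ to $M_s$. The moment of the squared error term is $O(\Lambda^6\ln k_e)$, which is negligible.

For $k\le\Lambda$ we have $b/w_0\le(1+o(1))k/k_e$ and $\sqrt{w_+w_-}\le z^2|F|+O(zk_e)$. Since $k_e/z\lesssim k_e^{-1/4}$,
$$\sqrt{n_k}\le D\left[(1+o(1))\,k|F|+O(\Lambda^3k_e^{-1/4})\right].$$
This range contributes at most $(B_s+O(\varepsilon)+o(1))D^2$. We add the two ranges and let $z\to\infty$ and then $\varepsilon\to0$. This completes the proof of (1.5).

**A single contraction and expansion.** The histories just constructed need not be monotonic on each side of the bounce. Imposing monotonicity does not change the exponents. Take
$$a=(1+\sigma^2/\ell^2)^{1/2}\,(1+\sigma^2/\bar\ell^2),\qquad\bar\ell=\ell^{(s-2)/8},\qquad\ell\to0 .$$
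Here $\sigma(\eta)$ is a fixed odd, nondecreasing, piecewise polynomial $C^4$ function, equal to $\eta$ near $0$ and constant for $|\eta|\ge1/2$. Then $z^4\asymp\ell^{-s-2}$ and $|\mathcal H|\lesssim1/|\eta|$.

Apply (2.12) with $\eta_\pm=\pm\min(1/2,C/k)$, where $C$ is large enough that $U$ is empty. It gives
$$\sqrt{n_k}\lesssim\ell^{-1}\bar\ell^{-4}\quad(k\le1),\qquad\sqrt{n_k}\lesssim\frac{1+(k\bar\ell)^{-4}}{k\ell}\quad(1\le k\lesssim\ell^{-1}).$$
At higher frequency, use $\int|V^{(j)}|\,d\eta\lesssim\ell^{-j-1}$ for $j\le2$. Integration by parts gives $|X_-'|\lesssim1/(k\ell^2)$, and one more integration by parts than in (2.13) gives $\sqrt{n_k}\lesssim(k\ell)^{-3}$. Therefore $M_s\lesssim\ell^{-s}\asymp z^{4s/(s+2)}$.

## III. CONCLUSIONS

The enhancement found by GLO for a parabolic bounce is an instance of a general law. Every stringy era obeys (1.4), so at fixed conformal duration $\sup_kk^4n_k$ grows at least as $z^{8/3}$. No larger exponent holds in general. For static ends, (1.5) gives the true minimal growth of the graviton number and energy. It supersedes the number bound (1.3) for deep bounces, while (1.3) remains useful for shallow ones.

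These results turn limits on gravitons into limits on the bounce. In terms of the present frequency $f$, one has $h_{100}^2\Omega_g\simeq3.7\times10^{-49}(f/\mathrm{Hz})^4n_k$. Nucleosynthesis requires the integral of this quantity over $\ln f$ to be below about $2\times10^{-6}$. Let $f_T\ll10^{10}$ Hz be the present frequency of the mode $k=3/T$. Then (2.11) with $s=4$ gives, for any profile,
$$z<3\times10^{15}\,(10\ \mathrm{Hz}/f_T)^{3/2}.$$

Our results assume the linear equation (2.1) throughout the stringy era. If corrections replace $a$ by another pump field, the bounds apply to that field. The extremal backgrounds are prescribed geometries, which we have not derived from a string action. The best constants in (1.4) remain to be found, as do those in (1.5) when the contraction and expansion are required to be monotonic.
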